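\documentclass[aps,amsmath,amssymb,onecolumn,prl]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\duc}{d_{\mathrm{uc}}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Exact distribution of avalanche velocities in a pinned periodic medium,\\ and a proof of the ABBM limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the overdamped dynamics of an elastic lattice with random-phase, piecewise parabolic pinning, in any dimension and at any driving velocity. The slip times are given by a random spanning forest with independent delays on its edges. From this we prove, without perturbation theory, that for $d\ge\duc$ the center-of-mass velocity converges to the ABBM process. The proof covers short- and long-ranged elasticity, and finite as well as time-dependent reduced driving rates. For $d>\duc$ it gives the joint law of the instantaneous velocities at any number of times. At $d=\duc$ it applies to velocities averaged over any fixed fraction of the avalanche time scale.
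\end{abstract}
\maketitle

Domain walls, crack fronts and charge-density waves (CDW) respond to a smooth drive by moving in bursts. What an experiment records, as a Barkhausen voltage or a CDW current, is the total velocity of the medium. A theory of avalanches should therefore predict the law of this signal, and do so at the non-zero driving rates at which it is measured.

The standard description is the model of Alessandro, Beatrice, Bertotti and Montorsi (ABBM) \cite{ABBM}, a single particle in a Brownian force landscape. In reduced units its velocity $X$ at driving rate $c(t)\geq0$ obeys the It\^o equation
\begin{equation}\label{abbm}
\rmd X=[c(t)-X]\,\rmd t+\sqrt{2X}\,\rmd\xi ,
\end{equation}
with $\xi$ a Brownian motion. The model was later motivated by infinite-range elasticity \cite{ZCDS}.

For a finite-dimensional medium, Le Doussal and Wiese \cite{LW,LW2} obtained the multi-time velocity distribution from the functional renormalization group, to first order in the driving velocity $v$. They found the ABBM result at and above the upper critical dimension $\duc$, and computed corrections in $\duc-d$ for interfaces and for CDW; see also \cite{beyond}. They left open whether the ABBM phenomenology at $v>0$ applies to a realistic medium. Dobrinevski, Le Doussal and Wiese \cite{DLW} solved the case of arbitrary forward driving when the microscopic force is itself Brownian. For short-ranged disorder they listed both finite and non-stationary driving as open. To our knowledge, even the $v=0^+$ result has had no rigorous proof for an overdamped finite-dimensional medium with bounded pinning force.

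For CDW a second line of work is relevant. They were related to sandpiles by Narayan and Middleton \cite{NM}, sandpiles are related to spanning trees \cite{MD}, and field theory connects CDW to loop-erased walks \cite{FLW}. Mean-field limits of uniform spanning trees are known on tori in $d\ge4$ \cite{PR,Sch}, and recently on $\mathbb Z^4$ \cite{Liu}. These limits do not resolve a single generation of the tree, which is what an instantaneous velocity turns out to measure.

In this Letter we settle both open questions for the CDW with piecewise parabolic pinning \cite{NF,KM}, at any pinning strength. We first obtain the exact law of its velocity field, for every dimension, mass and driving velocity. We then prove that the center of mass converges to (\ref{abbm}) for $d\ge\duc$. This includes the marginal cases $d=4$ for standard elasticity and $d=2$ for an elastic kernel $|k|$. For $d>\duc$ the convergence holds at sharp times.

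We work on a periodic lattice of $N=L^d$ sites, with unit friction:
\begin{equation}\label{eom}
\partial_tu_x=-(Au)_x+m^2[w(t)-u_x]+F(u_x-\beta_x),\qquad F(u)=K\big(\lfloor u\rfloor+\tfrac12-u\big).
\end{equation}
Here $K>0$, and the phases $\beta_x$ are independent and uniform on $[0,1]$. The elastic term is $(Au)_x=\sum_yJ_{x-y}(u_x-u_y)$, where $J_x=J_{-x}\ge0$ is a summable kernel on $\mathbb Z^d$, periodized. We assume $A(k)\asymp|k|^\alpha$ in the Brillouin zone, with $0<\alpha\le2$, so that $\duc=2\alpha$. The symbol $\asymp$ means equality up to bounded factors. The drive $w$ is Lipschitz and non-decreasing, with $w(t+\Theta)=w(t)+1$ for some $\Theta$. Constant velocity is the case $w=vt$, $\Theta=1/v$. By a steady state we mean a solution defined for all $t\in\mathbb R$ with $u-w$ bounded.

Set $\kappa=K+m^2$, $q=m^2/\kappa$, and
\begin{equation}
P_{xy}(s)=K\big[e^{-(\kappa+A)s}\big]_{xy}\mathbf 1_{s\ge0},\qquad P_{xy}=\int\rmd s\,P_{xy}(s),\qquad W(t)=m^2\!\int_0^\infty\!\rmd s\,e^{-\kappa s}w(t-s).
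\end{equation}
The matrix $P$ is symmetric and non-negative, with row sums $1-q$. Also $\dot W>0$ and $W(t+\Theta)=W(t)+q$. Steady states are the solutions of
\begin{equation}\label{fix}
u_x(t)=W(t)+\sum_y\int\rmd s\,P_{xy}(s)\Big(\beta_y+\tfrac12+\lfloor u_y(t-s)-\beta_y\rfloor\Big).
\end{equation}
The right side is an order-preserving map of $u$, which is Middleton's no-passing property \cite{Mid}. For large $C$ it preserves the complete lattice of non-decreasing $u$ with $u(t+\Theta)=u(t)+1$ and $|u-t/\Theta|\le C$. By Tarski's theorem it has a fixed point there.

Since $\dot W>0$, such a fixed point is strictly increasing. Each site thus has a unique slip time $T_x$ with $u_x(T_x)=\beta_x$. Moreover $\lfloor u_x(t)-\beta_x\rfloor=\lfloor(t-T_x)/\Theta\rfloor$, so that
\begin{equation}\label{vel}
\dot u_x(t)=\dot W(t)+\sum_y\sum_{l\in\mathbb Z}P_{xy}(t-T_y-l\Theta).
\end{equation}
Evaluating (\ref{fix}) at $t=T_x$ gives $(1-P)\beta=\Psi(T)$, where
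\begin{equation}\label{psi}
\Psi_x(T)=W(T_x)+\sum_y\int\rmd s\,P_{xy}(s)\Big(\tfrac12+\Big\lfloor\frac{T_x-T_y-s}{\Theta}\Big\rfloor\Big).
\end{equation}
The map $\Psi$ is injective: if $T_x-T'_x$ has a positive maximum at $x$, then $\Psi_x(T)>\Psi_x(T')$. Hence the fixed point in the lattice is unique.

It is also the only steady state. For any steady state $u$, form $\sup_{s\ge0,l}[u(t-s+l\Theta)-l]$ and $\inf_{s\ge0,l}[u(t+s+l\Theta)-l]$. They belong to the lattice, and are a subsolution and a supersolution of (\ref{fix}), respectively. So $u$ lies between two fixed points in the lattice, which coincide.

We now use the slip times instead of the phases as integration variables, in the spirit of \cite{PS}. The map $T\mapsto\beta$ is a Lipschitz bijection of $\mathbb R^N$, and by (\ref{psi}) adding $\Theta$ to $T_x$ adds $1$ to $\beta_x$. The slip times modulo $\Theta$ therefore have density $\det(\partial\Psi/\partial T)/\det(1-P)$. The matrix $\partial\Psi/\partial T$ has row sums $\dot W(T_x)$ and off-diagonal entries $-\sum_lP_{xy}(T_x-T_y+l\Theta)$. By the matrix-forest theorem \cite{Wilson} the density is
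\begin{equation}\label{exact}
\mathcal P(T)=\frac1{\det(1-P)}\sum_{\rm forests}\ \prod_{{\rm roots}\ x}\dot W(T_x)\prod_{x\to y}\ \sum_{l\in\mathbb Z}P_{xy}(T_x-T_y+l\Theta).
\end{equation}
The sum runs over rooted spanning forests, with edges directed towards the roots. This is our first result.

{\it For every $d$, $L$, $m$, $K$ and $w$, the steady-state velocity field has the law of (\ref{vel}), with $T$ generated as follows. (i) Draw a rooted forest with weight $q^{\#{\rm roots}}\prod_{x\to y}P_{xy}$. (ii) Give the roots independent times with density $\dot W/q$ on $[0,\Theta)$. (iii) On each edge $x\to y$, let $T_x-T_y$ be an independent delay with density $P_{xy}(s)/P_{xy}$.}

The drive enters only in (ii). For $v\to0$ the trees separate in time, and are the quasi-static avalanches.

The forest can be sampled by Wilson's algorithm \cite{Wilson}. Let $Y$ be a walk whose steps carry a displacement $x$ and a delay $s$, with joint density $P_{0x}(s)/(1-q)$. The delay of a step is exponential with rate $\kappa$. The {\it killed} walk stops after $j_*$ steps, where $\Prob(j_*=j)=q(1-q)^j$ independently of $Y$. One starts killed walks from the sites in any order, stops each when it hits the part of the forest already built, and adds its loop erasure. A walk killed before hitting creates a root.

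We write $Y[i,j]$ for a stretch of the walk, $\gamma_j$ for the loop erasure of $Y[0,j]$, and $\gamma=\gamma_{j_*}$. The sum of the delays along a path is denoted by $\ell$. The natural scales are
\begin{equation}\label{scales}
n=\frac1q\asymp m^{-2},\qquad \tau_m=\E\,\ell(\gamma),\qquad S_m=\tfrac12\,\E\,|\text{tree of the origin}|=\frac{\langle S^2\rangle}{2\langle S\rangle},
\end{equation}
with $S$ the number of sites slipping in an avalanche. The reduced velocity and driving rate are
\begin{equation}
{\sf V}(t)=\frac{\tau_m}{S_m}\sum_x\dot u_x(\tau_mt),\qquad c_m(t)=\frac{N\tau_m}{S_m}\,\dot w(\tau_mt).
\end{equation}
Our second result is the following.

{\it Let $d\ge2\alpha$, and let $m\to0$ with $Nm^4\to\infty$ at fixed $K$ and $J$. Suppose that the $c_m$ are uniformly bounded and converge locally uniformly to a continuous $c$. Let $X$ solve (\ref{abbm}), started in the infinite past. Then $\int f\,{\sf V}\,\rmd t\to\int fX\,\rmd t$ in law for every bounded measurable $f$ of compact support. If $d>2\alpha$, then in addition, for all $t_1,\dots,t_k$,}
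\begin{equation}\label{sharp}
\big({\sf V}(t_1),\dots,{\sf V}(t_k)\big)\ \longrightarrow\ \big(X(t_1),\dots,X(t_k)\big)\quad\text{\it in law}.
\end{equation}

We will find $S_m\le Cn^2\ll N$. Since $N/S_m=\int_0^{\Theta/\tau_m}c_m$, it follows that $\Theta/\tau_m\to\infty$, and the periodicity of the drive does not restrict $c$.

The proof computes moments by adding branches one at a time, as in \cite{PR,Sch,Liu}. Our walk has unbounded steps and random delays, so we derive the required estimates directly. Below, $R$ is large and $\varepsilon$ is a small inverse power of two. Limits are taken in the order $m\to0$, $\varepsilon\to0$, $R\to\infty$. Constants $C$ and $O(\cdot)$ may depend on $R$ but not on $\varepsilon$, and $o(\cdot)$ refers to $m\to0$.

We begin with potential theory. The $j$-step distribution $p_j$ of $Y$ has the positive Fourier transform $[1+A(k)/\kappa]^{-j}$, so
\begin{equation}\label{heat}
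p_j(x)\le p_j(0)\asymp(1+j)^{-d/\alpha}+1/N .
\end{equation}
Let $G=(1-P)^{-1}=\sum_j(1-q)^jp_j$. As $N\gg n^2$, the bubble diagram is
\begin{equation}
B=\sum_xG_{0x}^2=\sum_j(j+1)(1-q)^jp_j(0)\asymp\begin{cases}1,&d>\duc,\\ \ln n,&d=\duc.\end{cases}
\end{equation}
For $z$ in a set $D$, let $e^j_D(z)$ be the probability that a walk from $z$ avoids $D$ during steps $1,\dots,j$. The equilibrium measure is $e_D=\E\,e_D^{j_*}$. The capacity is $\capa(D)=\|e_D\|$, where $\|\cdot\|$ is the total variation norm.

By decomposing at the last visit, a killed walk from $x$ hits $D$ with probability $(Ge_D)(x)$. The sum of this over $x$ is $n\,\capa(D)$. Hence capacity is monotone and subadditive, and
\begin{equation}
2S_m=n\chi,\qquad \chi:=\E\,\capa(\gamma).
\end{equation}
One has $e_{\cup D_a}\le\sum_ae_{D_a}$. Also $\capa(D)\ge2\|e\|-eGe$ for any measure $e$ on $D$, because $G$ is positive definite. These facts give
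\begin{equation}\label{add}
\|e_{D\cup D'}-e_D\|\le2\,\capa(D'),\qquad \Big\|e_{\cup D_a}-\sum_ae_{D_a}\Big\|\le\sum_{a\ne a'}e_{D_a}Ge_{D_{a'}} .
\end{equation}
The killed walk survives $Rn$ steps with probability bounded below. Requiring its last visit to $D$ to occur at step $j$ or later, and using (\ref{heat}), we get for any starting point
\begin{equation}\label{hit}
\Prob\big(Y[j,Rn]\text{ hits }D\big)\le C\,\capa(D)\,\big(j^{1-d/\alpha}+n/N\big).
\end{equation}
If $j$ is a fixed fraction of $n$, this is $o(1)$ for sets of capacity $O(n/B)$.

The range of the walk is such a set. Let $r=\lfloor\sqrt n\rfloor$, and let $e^*$ and $\capa^*$ refer to the killing probability $1/r$. Then $\capa\le\capa^*$, and $\|e_D^j\|\le2\,\capa^*(D)$ for $j\ge r$. We claim that, except with probability smaller than any power of $1/n$,
\begin{equation}\label{capbound}
\capa^*(Y[i,j])\le C\,(j-i+n^{3/4})/B\qquad\text{for all }0\le i\le j\le n^2 .
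\end{equation}
For $d>\duc$ this is trivial. For $d=\duc$ we adapt an argument of Lawler \cite{Lawler}.

Put $H=\sum_{j\le r}p_j$ and $\Xi_i=\sum_{l\le r}H(Y_{i+l}-Y_i)$, so that $\E\,\Xi_i\asymp\ln n$. With $Y_0=0$,
\[
\E\,\Xi_0^2\le2\sum_{i,l,j,j'\le r}\ \sum_xp_i(x)\,p_j(x)\,p_{j'+l}(x).
\]
Since $p_{j'+l}(x)\le p_{j'+l}(0)$, the terms with $l>i$ add up to at most $(\E\,\Xi_0)^2$. For $l\le i$ we replace one factor by its value at $0$. We choose $p_j$ if $j>i$, otherwise $p_{j'+l}$ if $j'>i$, and otherwise $p_i$. Using $p_j(0)\le C(1+j)^{-2}$, the sum over $l,j,j'$ is $O(1/(1+i))$ in each case. Thus ${\rm Var}\,\Xi_0=O(\ln n)$, and $\Prob(\Xi_i<\frac12\E\,\Xi_i)=O(1/\ln n)$.

Now take $D=Y[0,r]$. Hitting probabilities are at most one, so $\sum_zH(x-z)e^*_D(z)\le4$ for all $x$. Sum this over $x=Y_0,\dots,Y_{2r}$. It shows that the points $Y_i$ with $\Xi_i\ge\frac12\E\,\Xi_i$ carry $e_D^*$-mass $O(r/\ln n)$. The expected number of other points is of the same order. So consecutive stretches of $r$ steps have independent capacities, bounded by $r+1$, with mean $O(r/B)$. Subadditivity and Hoeffding's inequality for runs of at least $n^{1/4}$ stretches give (\ref{capbound}).

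The matching lower bound uses the argument of Lyons, Peres and Schramm \cite{LPS}. Let $Y$ and $Y'$ be killed walks from $0$ and $y$. The number of pairs $(i,j)$ with $Y_i=Y'_j$ has first and second moments which, summed over $y$, equal $n^2$ and at most $4n^2B$. Given such a pair, the two continuations are exchangeable. So with probability at least $\frac12$, the earliest site of $\gamma_i$ visited by the continuation of $Y'$ comes no later than the earliest one visited by that of $Y$. In that case $Y'$ hits $\gamma$. Cauchy--Schwarz applied to the number of these pairs gives $n\chi\ge n^2/(16B)$. With (\ref{capbound}),
\begin{equation}\label{Sm}
\chi\asymp n/B,\qquad S_m\asymp n^2/B .
\end{equation}

Next we show that the delay along a branch is asymptotically deterministic:
\begin{equation}\label{lln}
\sup_{j\le Rn}\big|\,\ell(\gamma_j)/\tau_m-j/n\,\big|\to0\quad\text{in probability}.
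\end{equation}
Call $i$ a {\it cut} if $Y[0,i]$ and $Y[i+1,Rn]$ are disjoint. Loop erasure acts separately on the two sides of a cut. Extending $Y$ to negative steps, call $i$ a $j$-local cut if $Y[i-j,i]$ and $Y[i+1,i+j]$ are disjoint, and let $\pi(j)$ be the probability of this.

Decompose two killed walks from the origin at the last visit of the first to the range of the second. This gives $1\le B\,[\pi(j)+2j/n]$, so $\pi(j)\ge1/(2B)$ for $j\le n/(4B)$.

For an interval $I$ of steps, let $M(I)$ be the largest delay of the loop erasure of any sub-interval. For $i\le l\le j$, the loop erasure of $Y[i,j]$ consists of an initial part of that of $Y[i,l]$, followed by that of $Y[l',j]$ for some $l'\geq l$. Hence $M$ is subadditive, and $\bar M(j)=\E M([0,j])/j$ is non-increasing along powers of two. Steps at $j$-local cuts are not erased from $Y[0,j]$, and a delay is below $\pi(j)/(2\kappa)$ with probability at most $\pi(j)/2$. Therefore $\pi(j)^2/(4\kappa)\le\bar M(j)\le1/\kappa$.

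We select two scales by the pigeonhole principle. Take powers of two $\Lambda\asymp(\ln n)^5$ and $b_0$, with $b_0\asymp n$ for $d=\duc$ and $b_0\asymp n^{1/4}$ otherwise. Let $b_i=b_0\Lambda^{-i}$ and $i_0=\lfloor\sqrt{\ln n}\rfloor$. For $1\le i\le2i_0$, both $\bar M(b_i)$ and $\pi(b_i)$ are monotone and vary by a factor at most $CB^2$. So there are $b=b_i$ with $1\le i<i_0$, and $g=b_{i'}$ with $i_0\le i'<2i_0$, such that
\begin{equation}\label{pig}
\bar M(b/\Lambda)/\bar M(b)\to1,\qquad \pi(g/\Lambda)/\pi(g)\to1 .
\end{equation}
Note that $g\ll b\ll n$ and $\ln(b_0/g)=o(\ln n)$. Put $\rho=\bar M(b)$.

{\it Any given interval $I\subset[0,Rn]$ of $g$ steps contains a cut with probability $1-o(1)$.} Indeed, the number of $(g/\Lambda)$-local cuts in $I$ has relative variance $O(B/\Lambda)\to0$. By (\ref{pig}), the expected number of those which are not $g$-local is negligible in comparison. So $I$ contains a $g$-local cut with probability $1-o(1)$. This is a cut unless a loop longer than $g$ straddles it.

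A loop of length between $2j$ and $4j$, with $j\ge g/2$, which straddles a point of $I$ starts in one of six stretches of $j$ steps. It closes at least $j$ steps after the end of that stretch. By (\ref{hit}) and (\ref{capbound}) this has probability at most $C(j/B)(j^{1-d/\alpha}+n/N)$. The sum over dyadic $j\leq Rn$ is $O(\ln(n/g)/\ln n)$ for $d=\duc$, and $O(g^{2-d/\alpha}+n^2/N)$ otherwise. Both tend to zero.

Divide the steps into blocks of length $b$. By subadditivity, $M$ of a block is bounded by a sum of $\Lambda$ independent terms. The sum has mean $(1+o(1))\rho b$ and variance $O(b^2/\Lambda)=o(\rho^2b^2)$. Since $\E M=\rho b$, it follows that $M/(\rho b)\to1$ in $L^2$.

Call a block {\it good} if $|M-\rho b|\le\varepsilon\rho b$, and if each of its $1/\varepsilon$ parts of length $\varepsilon b$ contains a cut and has $M\le2\varepsilon\rho b$. The same sum bound applies to the parts, so a block is good with probability $1-o(1)$. Its {\it core} is the stretch between its first and last cut. Trimming the sub-interval that realizes $M$ to its outermost cuts loses at most $8\varepsilon\rho b$. Hence the core of a good block contributes a delay $(1-O(\varepsilon))\rho b$ to every later $\gamma_j$.

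Now $\ell(\gamma_j)$ is at least the sum of these contributions over the good blocks before $j$. It is at most the sum of $M$ over all blocks meeting $[0,j]$. By Markov's inequality, $\ell(\gamma_j)=\rho j+o(\rho n)$ in probability, uniformly for $j\le Rn$. As $\E\,\ell(\gamma_j)^2\le C\rho^2(j+b)^2$ for all $j$, we may average over $j=j_*$. This gives $\tau_m/(\rho n)\to1$, and (\ref{lln}) follows.

We also need to know where on a branch the next one attaches. For a set $D$ whose sites carry times $T_z$, define
\begin{equation}
\nu_D=\frac1\chi\sum_{z\in D}e_D(z)\,\delta_{T_z/\tau_m}.
\end{equation}
On $\gamma_j$, let $T_z$ be the delay from $z$ to the end point. We claim that
\begin{equation}\label{unif}
\nu_{\gamma_j}(\rmd s)=\mathbf 1_{0<s<j/n}\,\rmd s+o(1)
\end{equation}
in probability, uniformly for $j\le Rn$, in the bounded-Lipschitz distance between measures.

To see this, split $[0,Rn]$ into intervals of $\varepsilon n$ steps and drop the first $\varepsilon^2n$ steps of each. Let $\Gamma_a$ be the loop erasure of the $a$-th remaining piece. With probability $1-o(1)$ each piece has cuts within $g$ steps of both its ends. Then $\gamma_j$ agrees with the union of the completed $\Gamma_a$, except on $O(\varepsilon n)$ steps forming $O(1/\varepsilon)$ intervals. By (\ref{capbound}) these steps have capacity $O(\varepsilon\chi)$.

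For $a<a'$, the cross term $e_{\Gamma_a}Ge_{\Gamma_{a'}}$ equals $\sum_ye_{\Gamma_a}(y)\,\Prob(Z^y\text{ meets }\Gamma_{a'})$, where $Z^y$ is an independent killed walk from $y$. Apply (\ref{hit}) across the gap of $\varepsilon^2n$ steps, with $D$ the range of $Z^y$. The cross term then has mean $o(\chi)$. So (\ref{add}) gives $\|e_{\gamma_j}-\sum_ae_{\Gamma_a}\|\le O(\varepsilon\chi)+o(\chi)$.

By (\ref{lln}), the times $T_z/\tau_m$ on the $a$-th piece equal $j/n-a\varepsilon+O(\varepsilon)$. The masses $\capa(\Gamma_a)$ are independent, identically distributed, and $O(\varepsilon\chi)$ in $L^2$. By Kolmogorov's inequality their partial sums are linear in $a$ up to $O(\sqrt\varepsilon\,\chi)$. This proves (\ref{unif}) up to the factor $\E\,\capa(\Gamma_a)/(\varepsilon\chi)$. Finally we average the total mass over $j=j_*$, which (\ref{capbound}) allows. By the definition of $\chi$ the factor tends to one.

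We can now add a branch. Let $\cF$ be a partial forest with $|\cF|=O(n)$, $\capa^*(\cF)=O(\chi)$, and real times $T_z=O(\tau_m)$. Start the next walk at $x$, and sum over $x$ with weight $1/S_m$. Denote by $\tau_mt$ the time of $x$, and by $\tau_ms$ the time of the site where its branch ends. We show that, uniformly in $\cF$ and for bounded $s$ and $t$, the pair $(s,t)$ has weight
\begin{equation}\label{step}
\big[c(s)\,\rmd s+2\nu_\cF(\rmd s)\big]\,e^{-(t-s)}\mathbf 1_{t>s}\,\rmd t+o(1).
\end{equation}
We also show that, outside a set of weight $o(1)$, the enlarged forest $\cF'$ satisfies
\begin{equation}\label{update}
\nu_{\cF'}(\rmd s')=\nu_\cF(\rmd s')+\mathbf 1_{s<s'<t}\,\rmd s'+o(1).
\end{equation}

Suppose first that the walk creates a root. For uniform $x$ it misses $\cF$ with probability $1-n\,\capa(\cF)/N\to1$. Summed over its periodic images, the root time has intensity $N\tau_m\dot W(\tau_ms)/(qS_m)$ in $s$. This is $c_m$ smoothed on the scale $1/(\kappa\tau_m)\to0$, and tends to $c(s)$. By (\ref{lln}), $t-s=j_*/n+o(1)$, which is asymptotically exponential. The cross term in (\ref{add}) has mean at most $\capa(\cF)\,n\chi/N=o(\chi)$. With (\ref{unif}) this gives the first term of (\ref{step}), and (\ref{update}).

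Suppose next that the walk first hits $\cF$ at step $j$ and site $z$. Reversing the walk shows that this has weight $(1-q)^je^j_\cF(z)/S_m$. For $\varepsilon n\le j\le j'\le Rn$, the Markov property at step $r$ and (\ref{hit}) give
\[
\|e^j_\cF-e^{j'}_\cF\|\le\|e^r_\cF\|\,o(1)=o(\chi).
\]
Averaging over $j'=j_*$, with $\varepsilon$ and $R$ arbitrary, yields $\|e^j_\cF-e_\cF\|=o(\chi)$. Steps $j<\varepsilon n$ weigh $O(\varepsilon)$. Since $n\chi/S_m=2$, the pair $(s,j/n)$ has the weight $2\nu_\cF$ times an exponential law.

It remains to check that forcing the walk to hit $\cF$ does not spoil (\ref{lln}) and (\ref{unif}). Given the increments of $Y$, the number of starting points from which it hits $\cF$ within $Rn$ steps is the size of the difference set $\cF-Y[0,Rn]$. Split $Y$ into stretches of $n^{3/4}$ steps. This bounds the size by a sum of $O(n^{1/4})$ independent terms, each at most $Cn^{7/4}$, and each with mean
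\[
\sum_{j\le n^{3/4}}\|e^j_\cF\|\le r|\cF|+Cn^{3/4}\chi\le Cn^{3/4}\chi .
\]
The size is therefore $O(S_m)$ in $L^2$. By Cauchy--Schwarz, any event of the increments with probability $o(1)$ has weight $o(1)$. As (\ref{capbound}), (\ref{lln}) and (\ref{unif}) are uniform in $j$, they hold for the stopped walk. In particular $t-s=j/n+o(1)$, which completes (\ref{step}).

For (\ref{update}), remove the last $\varepsilon n$ steps of the branch, which have capacity $O(\varepsilon\chi)$. The cross term of the remainder with $\cF$ is $\sum_ye_\cF(y)\Prob(Z^y\text{ meets it})$. Run the branch backwards from $z$, and impose avoidance of $\cF$ only on the first $r$ steps. The total weight stays bounded, and (\ref{hit}) shows that the meeting probability is $o(1)$. Then (\ref{add}) gives (\ref{update}).

The ABBM equation now follows by iteration. For continuous $f$ of compact support, let
\[
\mathcal N(f)=S_m^{-1}\sum_x\sum_{l\in\mathbb Z}f\big((T_x+l\Theta)/\tau_m\big).
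\]
Its $k$-th moment is a sum over $x_1,\dots,x_k$, from which we start Wilson's algorithm in this order. Since $\Theta/\tau_m\to\infty$, once the periodic image of a root is chosen, only one image contributes for each site of its tree.

The discarded events are harmless. Let $j_a$ be the number of steps of the $a$-th walk. When (\ref{capbound}) holds for the earlier walks, each value $j_a\ge r$ has weight at most
\[
Cn^{-1}e^{-j_a/n}\Big(1+\sum_{a'<a}j_{a'}/n\Big),
\]
with $C$ independent of $R$. This controls $j_a>Rn$, as well as the later steps after a set of weight $o(1)$. Dropping the avoidance condition altogether costs at most an extra factor $B$ per walk. This controls $j_a<r$ and the failure of (\ref{capbound}). Thus (\ref{step}) and (\ref{update}) give
\begin{equation}\label{mom}
\E\,\mathcal N(f)^k\to\int\prod_{a=1}^k\rmd s_a\,\rmd t_a\,f(t_a)\,e^{-(t_a-s_a)}\mathbf 1_{s_a<t_a}\Big[c(s_a)+2\sum_{a'<a}\mathbf 1_{s_{a'}<s_a<t_{a'}}\Big].
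\end{equation}
Expanding the brackets produces each forest of binary trees with $k$ labeled leaves exactly once. A root carries $c$, a branching carries $2$, and an edge of duration $s$ carries $e^{-s}$. The exponential generating function of (\ref{mom}) is therefore
\begin{equation}\label{inst}
\exp\int\rmd t\,c(t)\tilde u(t),\qquad(\partial_t-1)\tilde u+\tilde u^2=-f,\qquad\tilde u(+\infty)=0 .
\end{equation}
This is the instanton equation of \cite{LW}, and (\ref{inst}) is known to equal $\E\,e^{\int fX}$ \cite{DLW}. The series converges for $\sup|f|<1/4$, so the moments determine the law.

By (\ref{vel}), ${\sf V}$ equals the measure $\mathcal N$ convolved with a kernel of mass $1-q$ and width $1/(\kappa\tau_m)$, plus a term $O(q)$. The mean density of $\mathcal N$ is bounded. Approximating $f$ in $L^1$ thus proves $\int f\,{\sf V}\to\int fX$ for all $d\ge\duc$.

We turn to sharp times, and assume $d>\duc$. Then $B\asymp1$, $\tau_m\asymp n$ and $S_m\asymp n^2$. We need two local properties of the delay of a branch. Let $U$ be $n$ times the law of $\ell(\gamma)$. The first property is
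\begin{equation}\label{dens}
U([s,s+1])\le C\min(1,n^2/s^2).
\end{equation}
A path $\eta$ contributes to $U$ with weight \cite{Wilson}
\begin{equation}\label{weight}
n\,\Prob(\gamma=\eta)=\prod_{x\to y}P_{xy}\ \det(G|_\eta).
\end{equation}
The determinant is the product, over the sites of $\eta$, of the diagonal Green function with absorption at all earlier sites.

Add a killing probability $1/l$ per step, with $l\ge2$. Each Green factor stays at least one and drops by at most $B/l$. The weights of paths with at most $l$ edges thus change by a bounded factor, while the total weight becomes at most $l$. Hence these paths weigh $O(l)$. Paths with $l$ edges and delay at most $s$ weigh at most $G_{00}^{l+1}(\kappa s)^l/l!$, which sums to $O(1)$ over $l>Cs$. So $U([0,s])\le C\min(1+s,n)$.

To localize this bound we use submultiplicativity, as is done for self-avoiding walks in \cite{Hut}. Cut a path of delay in $[s,s+1]$ at the edge on which its delay passes $s'\in(0,s)$. Removing the absorption between the two parts increases (\ref{weight}). The cut edge has an exponential delay, so
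\[
U([s,s+1])\le C\,\tilde U(s')\,\tilde U(s+1-s'),\qquad\tilde U(s')=\int_{[0,s']}e^{-\kappa(s'-s'')}U(\rmd s'').
\]
Take square roots, integrate over $s'$, and use Cauchy--Schwarz. This gives $s\,U([s,s+1])^{1/2}\le C\,U([0,s+1])$, and hence (\ref{dens}).

The second property is a local limit theorem. Let $r_0=\lfloor\ln n\rfloor$. {\it Given the positions $Y[0,r_0]$, the law of $\ell(\gamma)$ is within $o(1)$ in total variation of the exponential law of mean $\tau_m$, on average over these positions.}

Indeed, a step of $Y$ is a continuous-time walk with jump rates $J$, run for an exponential time. Given all its jumps, $\ell(\gamma)$ is a Gamma variable of rate $\kappa+\sum_xJ_x$. By (\ref{lln}) its shape parameter exceeds $n^{3/4}$ with probability $1-o(1)$. Adding an independent uniform variable on $[0,\sigma]$, with $\sigma=n^{1/3}$, therefore changes the conditional law by $O(\sigma n^{-3/8})=o(1)$.

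Now fix $Y$ with its delays, and average only over $j_*$ and the uniform variable. Keep the values $j_*\le Rn$ that lie in cores of good blocks. They carry probability $1-O(\varepsilon)-e^{-R}$ on average. Successive good cores advance $\ell(\gamma_j)$ by at least $(1-O(\varepsilon))\rho b$. Within a core it varies by at most $2\rho b\ll\sigma$. So at most $(1+O(\varepsilon))\sigma/\rho$ of the retained $j$ have $\ell(\gamma_j)\in[s-\sigma,s]$. By (\ref{lln}), each has probability $(1+o(1))e^{-s/\tau_m}/n$. The retained density is thus at most $(1+O(\varepsilon))e^{-s/\tau_m}/\tau_m$, and has almost full mass. This proves the local limit theorem.

We use both properties to compare ${\sf V}(t)$ with its average over $[t-\delta,t]$. Let $\mathcal K(s)=Ke^{-\kappa s}\mathbf 1_{s\ge0}$, let $\phi$ be the uniform density on $[0,\delta\tau_m]$, and put $\psi=\mathcal K-\mathcal K*\phi$. Up to $O(q)$, the difference is
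\begin{equation}
\Delta=\frac{\tau_m}{S_m}\sum_x\sum_{l\in\mathbb Z}\psi(\tau_mt-T_x-l\Theta).
\end{equation}
Let $h_x$ be the delay from $x$ to its root. Given the forest and the delays, the trees contribute independently.

The conditional mean of $\Delta$ is the average over $x$ of $(N\tau_m/qS_m)\,(\psi*\dot W)(\tau_mt-h_x)$. This function is bounded. For $h_x\le R\tau_m$ it is at most the local modulus of continuity of $c$ at scale $\delta$, plus $o(1)$. Since $\E h_x=\tau_m$, the conditional mean vanishes in $L^2$ as $m\to0$ and then $\delta\to0$.

The root density is $O(n/N)$. With a check mark denoting reflection, the mean conditional variance is therefore at most $C\,\mathcal I(\mu)/n$, where
\begin{equation}
\mathcal I(\mu)=\sum_{l\in\mathbb Z}(\mu*\psi*\check\psi)(l\Theta),\qquad \mu=\E\sum_{y\,\in\,\text{tree of }0}\delta_{h_y-h_0}.
\end{equation}
Build first the branch $\gamma$ from $0$, and let $\gamma^z$ be its part from $0$ to $z$. The weight of a second branch has the form (\ref{weight}) with absorption on $\gamma$, and is invariant under reversal. It can thus be generated by a walk $z+Y'$ leaving its attachment point:
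\begin{equation}
\mu=\sum_j(1-q)^j\,\E\sum_{z\in\gamma}\mathbf 1\{z+Y'[1,j]\text{ avoids }\gamma\}\ \delta_{\ell(\gamma'_j)-\ell(\gamma^z)}.
\end{equation}
Each $\gamma^z$ is some $\gamma_i$ with $i\le j_*$, so $\E\sum_z\delta_{\ell(\gamma^z)}\le U$. By (\ref{dens}) and $\Theta\gg n$,
\begin{equation}\label{per}
\sup_s\sum_{l\in\mathbb Z}(U*|\psi|)(s+l\Theta)\le C .
\end{equation}
The terms $j<r_0$ therefore contribute $O(r_0)$ to $\mathcal I$.

In the other terms we impose avoidance only up to step $r_0$. This adds a positive measure, whose mass is at most
\[
2n^2\sum_{i>r_0}\sum_{l\ge0}(1-q)^{i+l}p_{i+l}(0)=o(n^2)
\]
by a union bound. The periodized negative part of $\psi*\check\psi$ is at most $2/(\delta\tau_m)$, so the change lowers $\mathcal I$ by at most $o(n)$.

After this change the two delays are independent given $Y'[0,r_0]$. We pair one factor $\psi$ with each. The factor belonging to $\gamma^z$ is bounded by (\ref{per}). By the local limit theorem, the factor belonging to $\gamma'_j$ has mean $L^1$ norm at most $n[C\delta+o(1)]$. Hence $\mathcal I(\mu)\le n[C\delta+o(1)]$, and
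\begin{equation}
\lim_{\delta\to0}\ \limsup_{m\to0}\ \E\,\Delta^2=0 .
\end{equation}
The window averages of ${\sf V}$ converge jointly to those of $X$, which has continuous paths. This proves (\ref{sharp}).

We add four comments. First, for $d>\duc$ and constant $c=Nv\tau_m/S_m>0$, the instantaneous velocity has the limiting density ${\sf V}^{c-1}e^{-{\sf V}}/\Gamma(c)$. The velocity-dependent exponent of ABBM is thus a true property of a finite-dimensional medium with bounded pinning force. The $v=0^+$ generating functions of \cite{LW} are the coefficients of $c$ in the logarithms of the limiting Laplace transforms.

Second, no parameter is fitted, since $\tau_m$ and $S_m$ are fixed by (\ref{scales}). Equation (\ref{Sm}) proves $S_m\asymp m^{-4}$ for $d>\duc$, and $S_m\asymp m^{-4}/\ln(1/m)$ at $\duc$. For $d>\duc$ the condition $Nm^4\to\infty$ says only that a typical large avalanche moves a small fraction of the sites. It allows samples smaller than the correlation length $m^{-2/\alpha}$, in which simultaneous avalanches also overlap in space.

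Third, (\ref{exact}) holds for $d<\duc$ as well, with no expansion in $\duc-d$. It shows that at any velocity the signal is, in law, a superposition of the quasi-static avalanches of one period, with unchanged shapes and independent starting times. Every $k$-time moment is an average over $k$ loop-erased walks. We have not evaluated the scaling limit of these averages below $\duc$.

Fourth, the results have two limitations. At $d=\duc$ we have not proved convergence at sharp times, because our proofs of the two local properties need a finite bubble. Also, the change of variables uses the periodic, piecewise linear force. Other periodic potentials, and the non-periodic disorder also treated in \cite{LW}, are not covered.

In summary, the slip times of a driven CDW with piecewise parabolic pinning have the exact law (\ref{exact}) in every dimension. At and above $\duc$ this law implies the ABBM equation for the center of mass, at finite and time-dependent reduced driving rates.

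\end{document}
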